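\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\renewcommand{\H}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\numberwithin{equation}{subsection}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{question}[ithm]{Question}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
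\theoremstyle{remark}
\newtheorem{para}[equation]{\bf}

\begin{document}

\title{Congruence covers and radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein showed that adjoining a square root turns the general equation with group $\PSL_2(\F_5)$ into the modular equation of level $5$. We prove that this has no analogue in large genus. If $g\ge 5$ and $p\ge 7$, or if $g\ge 20$ and $p$ is any prime, then no tower of radicals reduces the general equation with group $\PSp_{2g}(\F_p)$ to the level $p$ cover of the moduli space of abelian varieties. With one layer of radicals, such a reduction is impossible outside the seven classical cases. We obtain similar results for moduli of curves, and for all families of abelian varieties whose monodromy has a non-solvable Weyl group. We also show that radicals do compress the level $p$ cover $p$-adically, from $g(g+1)/2$ parameters to at most $2g-1$.
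\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $0$, and consider the equation satisfied by the $n$-torsion points of a general principally polarized abelian variety of dimension $g$. Farb, Kisin and Wolfson \cite{FKW}, answering a question of Kronecker and Klein, showed that no rational substitution lowers the number of parameters in this \emph{division equation}. Klein's main use for division equations was as normal forms, to which all other equations with the same Galois group could be brought after adjoining radicals \cite{K79,K84,K88}. This suggests the following question.

\begin{question}\label{q}
For which $g$ and $n$ can the general equation with group $\PSp_{2g}(\Z/n\Z)$ be reduced by radicals to the $n$-division equation in dimension $g$?
\end{question}

Here $\PSp_{2g}=\Sp_{2g}/\{\pm1\}$. To make the question precise, let $G$ be a finite group and $V$ a faithful representation over $K$. The \emph{general equation} with group $G$ is the Galois extension $K(V)$ of $F=K(V)^G$. It \emph{reduces} to an \'etale $G$-cover $\tilde X\to X$ over an extension $E/F$ if its base change to $E$ is the fiber of $\tilde X$ over an $E$-point of $X$. The field $E$ is the \emph{accessory irrationality}.

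Write $\A_{g,n}\to\A_g$ for the level $n$ cover of the coarse moduli space of principally polarized abelian varieties. We always restrict it to the dense open set $\A_g^\circ$ where the automorphism group is $\{\pm1\}$. There it is \'etale with group $\PSp_{2g}(\Z/n\Z)$.

At prime level $p$, the group is solvable for $(g,p)=(1,2),(1,3)$. The classical reductions concern
\[
(g,p)=(1,5),\ (1,7),\ (2,2),\ (2,3),\ (3,2).
\]
These govern the quintic, equations with group $\PSL_2(\F_7)$, the sextic, the $27$ lines and the $28$ bitangents; see \cite{FKW2}. Put
\[
d(2)=4,\quad d(3)=3,\quad d(5)=d(7)=2,\quad d(p)=1\ \text{ for } p\ge 11.
\]
The seven pairs just listed are exactly those with $g<d(p)$. We find an obstruction for every other pair. Below, $\Alt_m$ is the alternating group on $m$ letters.

\begin{ithm}\label{main}
Suppose that the general equation with group $\PSp_{2g}(\Z/n\Z)$ reduces to $\A_{g,n}\to\A_g$ over a finite Galois extension $E/F$ with group $\Delta$. Let $p$ be a prime dividing $n$, and let $m=\lfloor g/d(p)\rfloor$.
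\begin{enumerate}
\item If $m\ge5$, then $\Alt_m$ is a subquotient of $\Delta$. If $p=7$ and $g\ge5$, then $\Alt_g$ is a subquotient of $\Delta$.
\item If $1\le m\le4$, then $\Delta$ is not solvable of derived length $\le m$.
\item If $n$ is divisible by two distinct odd primes, both at least $5$ when $g=1$, then $\Delta$ is not solvable.
\end{enumerate}
\end{ithm}

So the reduction in Question~\ref{q} is impossible for all $n\ge2$ when $g\ge20$. When $g\ge5$, it is impossible for all $n$ with a prime factor $p\ge7$. In the latter case one may even allow, along with radicals, all accessory equations of degree less than $g$. There is no restriction on how many are used or how deeply they are nested.

In the language of \cite{FKW2}, recalled in \ref{p:versal}, these covers are not \emph{solvably versal}. The same holds for the level $n$ covers of the moduli space $\M_g$ of curves and of the hyperelliptic locus $\H_g$.

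\begin{icor}\label{curves}
Let $g\ge3$, and suppose that $(g,n)$ satisfies one of the hypotheses in \textup{(1)} or \textup{(3)} of Theorem~\ref{main}. Then $\M_g[n]\to\M_g$ is not solvably versal. If $n$ is odd, neither is $\H_g[n]\to\H_g$.
\end{icor}

The threshold $g=5$ is where the Weyl group of $\Sp_{2g}$ stops being solvable. For large primes, this property of the monodromy is all that is needed.

\begin{ithm}\label{families}
Let $A\to X$ be a polarized abelian scheme over a smooth connected complex variety. Let $\mathbf M$ be the identity component of the Zariski closure of its monodromy group, and suppose that the Weyl group of $\mathbf M_\CC$ is not solvable. Then for all but finitely many primes $p$, the minimal connected Galois cover of $X$ trivializing $A[p]$ is not solvably versal.
\end{ithm}

This applies in particular to congruence covers of locally symmetric varieties of Hodge type, proper or not, whose group has type $A_r$ with $r\ge4$, or type $B_r$, $C_r$ or $D_r$ with $r\ge5$.

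Our last result concerns the number of parameters. The equality $\operatorname{ed}(\A_{g,p}/\A_g)=\binom{g+1}2$ is proved in \cite{FKW} by an argument local at $p$. For $g\ge3$, the corresponding local statement is false once radicals are allowed.

\begin{ithm}\label{tilt}
Let $L$ be the completion of the maximal solvable extension of $K(\A_g)$ for any non-archimedean absolute value with $|p|<1$. The pullback of $\A_{g,p}\to\A_g$ to $L$ is defined over a subfield of $L$ of transcendence degree at most $2g-1$ over $\Q$.
\end{ithm}

These results fall short of the central problem of the subject, which is to find an algebraic function of resolvent degree greater than $1$; see \cite{RS} for its status. We prove no such bound. We also leave Question~\ref{q} open in the cases not covered by (1) and (3). Among them are all non-classical prime levels with $g\le4$, such as $(g,p)=(1,11)$.

\medskip\noindent
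{\bf Historical Remarks.}
\begin{enumerate}
\item Versality relative to a class of accessory irrationalities was defined in \cite{FKW2}, where it is established for a number of classical congruence covers. Obstructions for accessory irrationalities of bounded total degree are studied in \cite{Sh} and the references there.
\item Chidambaram \cite{Ch}, following work of Calegari and Dieulefait for $g=1$, constructed mod $p$ symplectic Galois representations of $\Q$ that do not come from abelian varieties. As he does, we use inertia elements of an order which abelian varieties cannot have. Over a number field this obstruction disappears after a solvable extension, because decomposition groups are solvable.
\item The idea of ruling out solvable points by means of a non-solvable decomposition group is due to P\'al \cite{Pal}. In his work this group acts on the dual graph of a degenerate curve. Here it acts on wild inertia.
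\end{enumerate}

\medskip\noindent
{\bf Idea of Proof.}
Let $\ell$ be a prime and $U\subset G$ an $\ell$-subgroup. The general equation has a valuation of residue characteristic $\ell$ whose inertia group contains $U$, and whose decomposition group contains the normalizer of $U$. Radicals can destroy tame inertia. But if a perfect group $H$ normalizes $U$, then the commutators $[U,H]$ remain in the inertia group over every solvable extension.

On the other hand, for $\ell\ne p$, inertia acts on the $p$-adic Tate module of an abelian variety with characteristic polynomials in $\Z[x]$. We take $U$ inside a torus of $\Sp_{2g}(\F_p)$ and let $H$ permute its coordinates. Then $[U,H]$ contains an element whose eigenvalues are incompatible with this. Theorem~\ref{tilt} is proved separately, by tilting to characteristic $p$.

\section{Preliminary results}

\subsection{Accessory irrationalities}

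\begin{para}
For a field $F$ we write $\Gamma_F$ for its absolute Galois group. We identify $G$-torsors over $F$ with conjugacy classes of continuous homomorphisms $\Gamma_F\to G$. In \S\S2--4, $\rho:\Gamma_F\to G$ denotes the general equation.

For a group $D$ we write $D=D^{(0)}\supset D^{(1)}\supset\cdots$ for its derived series. A simple subquotient of an extension of two finite groups is a subquotient of one of them. Hence, for $m\ge5$, the Galois closure of a tower of radicals and of extensions of degree less than $m$ does not have $\Alt_m$ as a subquotient of its group.
\end{para}

\begin{para}\label{p:versal}
A $G$-cover $\tilde X\to X$ of $K$-varieties is \emph{solvably versal} if the following holds. For every dense open $X^\circ\subset X$ over which the cover is \'etale, and every $G$-Galois extension of function fields over $K$, there is a finite solvable extension $E$ of the base field over which the given $G$-torsor becomes the fiber of $\tilde X$ at a point of $X^\circ(E)$. To disprove this, it suffices to treat the general equation and one choice of $X^\circ$.
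\end{para}

\begin{para}\label{p:descent}
The representation $V$ descends to a subfield $k\subset K$ which is finitely generated over $\Q$. After enlarging $k$, so does any finite collection of finite extensions of $F$, abelian varieties over them, and isomorphisms between torsors. We can also arrange that Galois extensions stay Galois with the same group, and that $k$ contains any given finite subset of $K$. We refer to this as \emph{descending to $k$}. It lets us work with discrete valuations.
\end{para}

\subsection{Wild inertia in the general equation}

\begin{para}\label{p:setup}
Fix a prime $\ell$ and subgroups $U\subset D\subset G$, with $U$ a normal $\ell$-subgroup of $D$. Define
\[
U_0=U,\qquad U_{i+1}=[U_i,D^{(i)}].
\]
In this subsection $k$ is a finitely generated extension of $\Q$, over which $V$ is defined, and $F=k(V)^G$. We put $e=|U|$ and assume that $k$ contains an element $\pi$ with $\pi^e=\ell$.
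\end{para}

\begin{lemma}\label{l:val}
There is a discrete valuation of $F$ with residue characteristic $\ell$, and an extension of it to $\bar F$, whose decomposition group $\D$ and inertia group $\I$ satisfy
\[
D\subset\rho(\D),\qquad U\subset\rho(\I).
\]
\end{lemma}

\begin{proof}
Choose a discrete valuation ring $\O$ with fraction field $k$ and maximal ideal $\mathfrak m\ni\ell$. To get one, take the $\ell$-adic Gauss valuation for a transcendence basis of $k$ and extend it to $k$.

Let $J\subset\O[U]$ be the augmentation ideal. The augmentation ideal of $\F_\ell[U]$ is nilpotent of dimension less than $e$, so $J^e\subset\ell\,\O[U]$. Let $\Lambda_0$ be a $D$-stable $\O$-lattice in the space of linear forms on $V$, and put
\[
\Lambda=\sum_{i\ge0}\pi^{-i}J^i\Lambda_0 .
\]
The term of index $i+e$ is contained in the term of index $i$, so $\Lambda$ is a lattice. It is $D$-stable because $D$ normalizes $J$. Moreover $J\Lambda\subset\pi\Lambda$, so $U$ acts trivially on $\Lambda/\mathfrak m\Lambda$.

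The localization of the polynomial ring $\Sym_\O\Lambda$ at the prime generated by $\mathfrak m$ is a discrete valuation ring of $k(V)$. It is stable under $D$. Its residue field is the fraction field of $\Sym(\Lambda/\mathfrak m\Lambda)$, on which $U$ acts trivially. Now extend the valuation to $\bar F$. The groups $\D$ and $\I$ surject onto the decomposition and inertia groups of $k(V)/F$, which gives the lemma.
\end{proof}

\begin{lemma}\label{l:survive}
Let $\D$ and $\I$ be as in Lemma~\ref{l:val}, and let $E/F$ be a finite Galois extension with group $\Delta$.
\begin{enumerate}
\item If $\Delta^{(s)}=1$, then $D^{(s)}\subset\rho(\D\cap\Gamma_E)$ and $U_s\subset\rho(\I\cap\Gamma_E)$.
\item If $H\subset D$ is a simple group which is not a subquotient of $\Delta$, then $[U,H]\subset\rho(\I\cap\Gamma_E)$.
\item If $E'/E$ is Galois of degree prime to $\ell$, then every element of $\ell$-power order in $\rho(\I\cap\Gamma_E)$ lies in $\rho(\I\cap\Gamma_{E'})$.
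\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $\I_0=\I$ and $\I_{i+1}=[\I_i,\D^{(i)}]$. Since $\I$ is normal in $\D$, induction gives $\I_i\subset\I\cap\D^{(i)}$. It also gives $D^{(i)}\subset\rho(\D^{(i)})$ and $U_i\subset\rho(\I_i)$. The claim follows because $\D^{(s)}\subset\Gamma_E$.

For (2), note that $\rho(\D)/\rho(\D\cap\Gamma_E)$ is a subquotient of $\Delta$. The simple group $H$ cannot inject into it, so $H\subset\rho(\D\cap\Gamma_E)$. Both $\I$ and $\D\cap\Gamma_E$ are normal in $\D$. Their commutator therefore lies in $\I\cap\Gamma_E$, and its image contains $[U,H]$.

For (3), the subgroup $\rho(\I\cap\Gamma_{E'})$ of $\rho(\I\cap\Gamma_E)$ is normal of index prime to $\ell$.
\end{proof}

\section{Normal forms and moduli of abelian varieties}

\subsection{Inertia on torsion points}

\begin{para}\label{p:rational}
Call $\gamma\in\GL_{2h}(\Z/N\Z)$ \emph{rational} if its characteristic polynomial is the reduction of a product of cyclotomic polynomials. This holds for $\gamma$ if and only if it holds for $-\gamma$, so the notion makes sense in $\GL_{2h}(\Z/N\Z)/\{\pm1\}$.

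We use the following theorem of Grothendieck \cite[IX, Thms.~3.6 and 4.3]{SGA7}. Let $A$ be an abelian variety over a discretely valued field of residue characteristic $\ell$, and let $\sigma$ be an element of an inertia group. For each prime $p\ne\ell$, the eigenvalues of $\sigma$ on the Tate module $T_pA$ are roots of unity, and its characteristic polynomial lies in $\Z[x]$ and is independent of $p$. In particular, $\sigma$ acts on $A[N]$ by a rational element whenever $\ell\nmid N$.
\end{para}

\begin{lemma}\label{l:rational}
Let $p$ and $p'$ be distinct primes.
\begin{enumerate}
\item If a rational element of $\GL_{2h}(\F_p)$ has an eigenvalue of order $q$, then all $\varphi(q)$ elements of order $q$ in $\bar\F_p^\times$ are eigenvalues.
\item Suppose $p$ and $p'$ are odd. If a rational element of $\GL_{2h}(\Z/pp'\Z)$ has $2$-power order and is trivial modulo $p'$, then it is trivial.
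\end{enumerate}
\end{lemma}

\begin{proof}
For $q$ prime to $p$, the cyclotomic polynomial $\Phi_{qp^j}$ is congruent modulo $p$ to a power of $\Phi_q$. This gives (1).

In (2), the same fact applied to $p'$ shows that only the polynomials $\Phi_{(p')^j}$ can occur. So the eigenvalues modulo $p$ have odd order, and hence equal $1$. The reduction modulo $p$ is semisimple, so it is trivial.
\end{proof}

\begin{para}
We return to $F=K(V)^G$. Let $r:G\to\GL_{2h}(\Z/N\Z)/\{\pm1\}$ be a homomorphism. We say that an $h$-dimensional abelian variety $A$ over a finite extension $E'/F$ \emph{realizes} $r$ if, for some basis of $A[N]$, the action of $\Gamma_{E'}$ on $A[N]$ is given up to sign by $r\circ\rho$. No polarization is required.
\end{para}

\begin{prop}\label{criterion}
Let $\ell$, $U$ and $D$ be as in \ref{p:setup}, with $\ell\nmid N$, and let $u\in U$ be such that $r(u)$ is not rational. Let $E/F$ be a finite Galois extension with group $\Delta$. Suppose that one of the following holds.
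\begin{enumerate}
\item[(a)] For some $s$, we have $\Delta^{(s)}=1$ and $u\in U_s$.
\item[(b)] We have $u\in[U,H]$, where $H\subset D$ is simple and is not a subquotient of $\Delta$.
\end{enumerate}
Then $r$ is not realized over any Galois extension $E'/E$ of degree prime to $\ell$.
\end{prop}

\begin{proof}
Suppose that $A/E'$ realizes $r$. Descend all the data to a field $k$ containing $\pi$, as in \ref{p:descent}. By Lemmas \ref{l:val} and \ref{l:survive}, we have $u=\rho(\sigma)$ for some $\sigma\in\I\cap\Gamma_{E'}$. This group is an inertia group for a discrete valuation of $E'$ of residue characteristic $\ell$. So $r(u)$ is rational by \ref{p:rational}, a contradiction.
\end{proof}

For elliptic curves we will also need a restriction on decomposition groups.

\begin{lemma}\label{l:elliptic}
Let $A$ be an elliptic curve over a complete discretely valued field $L$ of characteristic $0$ and residue characteristic $p\ge5$. Let $p'\neq p$ be a prime. Then $\Gamma_L$ has solvable image on at least one of $A[p]$ and $A[p']$.
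\end{lemma}

\begin{proof}
The extension $L(A[3])/L$ is solvable and $A$ is semistable over it, so we may assume that $A$ is semistable. If the reduction is multiplicative or ordinary, then $A[p]$ has a Galois stable line, so the image on $A[p]$ is solvable.

If the reduction is supersingular, then $\Gamma_L$ acts on $A[p']$ through the $p'$-torsion of the special fiber, whose $j$-invariant lies in $\F_{p^2}$. That curve is a twist of a curve over a finite field, by a torsor under $\mu_2$, $\mu_4$ or $\mu_6$. So the image on $A[p']$ is solvable.
\end{proof}

\subsection{Symplectic groups}

\begin{lemma}\label{l:torus}
Let $d=d(p)$. There is an odd prime power $q$, prime to $p$, with $\varphi(q)>2d$, and an element $t\in\Sp_{2d}(\F_p)$ of order $q$ which is conjugate to $t^{-1}$. For $p=7$ such an element also exists with $d=1$ and $q=8$.
\end{lemma}

\begin{proof}
Restriction of scalars embeds $\SL_2(\F_{p^d})$ in $\Sp_{2d}(\F_p)$. The former group has cyclic tori of orders $p^d-1$ and $p^d+1$, each inverted by an element of its normalizer. So it suffices to find $q$ dividing $p^d\pm1$.

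For $p=2,3,5,7$ take $q=17,13,13,25$ respectively. For $p\ge11$, one of $p\pm1$ is twice an odd number which is at least $5$. That number has a prime power divisor $q\ge5$, and then $\varphi(q)>2$. The last claim holds because $8=7+1$.
\end{proof}

\begin{lemma}\label{l:weyl}
Let $1\le m\le4$, let $q$ be odd, and let $W$ be the group of signed permutation matrices acting on $U=(\Z/q\Z)^m$. Then $[U,W^{(i)}]=U$ for $0\le i\le m-1$.
\end{lemma}

\begin{proof}
Since $q$ is odd, it suffices to show that each basis vector is negated by some element of $W^{(m-1)}$. For $m=1$ we have $-1\in W$. For $m=2$, the element $-1$ is the commutator of a transposition and a sign change.

For $m=3,4$, let $S$ be the group of even sign changes. Then $W^{(1)}\supset S\rtimes\Alt_m$ and $[S,\Alt_m]=S$. So $S\subset W^{(2)}$, which settles $m=3$. For $m=4$, the group $W^{(2)}$ also contains $(12)(34)$. Its commutator with $\operatorname{diag}(-1,1,-1,1)$ is $-1$, so $-1\in W^{(3)}$.
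\end{proof}

\begin{para}\label{p:lift}
The map $\Sp_{2d}(\Z/p^a\Z)\to\Sp_{2d}(\F_p)$ is surjective, and its kernel is a $p$-group. By Sylow's theorems, for $\ell\ne p$ an $\ell$-subgroup of the target lifts isomorphically, and the normalizer of the lift surjects onto the normalizer of the subgroup. If $p^a$ exactly divides $n$, we regard $\Sp_{2g}(\Z/p^a\Z)$ as a direct factor of $\Sp_{2g}(\Z/n\Z)$.
\end{para}

\begin{thm}\label{t:galois}
Let $G$ be $\Sp_{2g}(\Z/n\Z)$ or $\PSp_{2g}(\Z/n\Z)$. Let $E/F$ be a finite Galois extension with group $\Delta$, and let $E'/E$ be Galois of $2$-power degree. Suppose that an abelian variety over $E'$ realizes the standard map $G\to\GL_{2g}(\Z/n\Z)/\{\pm1\}$. Then conclusions \textup{(1)--(3)} of Theorem~\ref{main} hold.
\end{thm}

\begin{proof}
The abelian variety also realizes the reduction of the standard map modulo any divisor $N$ of $n$. We construct $U$ and $D$ inside $\Sp_{2g}(\Z/n\Z)$ and apply Proposition~\ref{criterion} to their images in $G$.

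The Galois closure of $E'/F$ has as its group an extension of $\Delta$ by a $2$-group. Replacing $E$ by this closure does not affect conclusions (1) and (3). So in proving those two we may assume that $E'=E$.

Take $d$, $q$ and $t$ as in Lemma~\ref{l:torus}. Let $\ell$ be the prime dividing $q$, and let $m=\lfloor g/d\rfloor\ge1$. Lift $t$ to $\Sp_{2d}(\Z/p^a\Z)$ by \ref{p:lift}; the lift is still conjugate to its inverse. Let
\[
U=\langle t\rangle^m\subset\Sp_{2d}(\Z/p^a\Z)^m\subset\Sp_{2g}(\Z/p^a\Z).
\]
Let $D$ be generated by $U$, the permutations of the $m$ blocks, and an element inverting $t$ in each block. Then $D$ acts on $U\cong(\Z/q\Z)^m$ through the full group of signed permutations.

Modulo $p$, the elements $t$ and $t^{-1}$ have the same eigenvalues, and one of these has order $q$. Thus each of
\[
u_1=(t,1,\dots,1),\qquad u_2=(t,t^{-1},1,\dots,1)\quad(m\ge2)
\]
has at least one and at most $2d<\varphi(q)$ distinct eigenvalues of order $q$. By Lemma~\ref{l:rational}(1), neither is rational modulo $p$.

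If $m\ge5$, let $H=\Alt_m\subset D$. The element $u_2$ is the commutator of $u_1$ with a $3$-cycle. So Proposition~\ref{criterion}(b), with $N=p$, shows that $H$ is a subquotient of $\Delta$. Taking $d=d(p)$, and then $d=1$ for $p=7$, proves (1).

If $d=d(p)$ and $m\le4$, then $\ell$ is odd, and $U_m=U$ by Lemma~\ref{l:weyl}. Proposition~\ref{criterion}(a), applied to $u_1$, gives $\Delta^{(m)}\ne1$. This proves (2).

For (3), let $p,p'$ be the two primes, and suppose that $\Delta^{(s)}=1$. Assume first that $g\ge2$. The even sign changes $S\cong(\Z/2\Z)^4$ and the even permutation matrices generate a subgroup $S\rtimes\Alt_5$ of $\SO_5(\F_p)$. Since $[S,\Alt_5]=S$, it is perfect. It therefore lies in the commutator subgroup $\Omega_5(\F_p)\cong\PSp_4(\F_p)$.

Let $\bar U\subset\bar D\subset\Sp_4(\F_p)$ be the preimages of $S\subset S\rtimes\Alt_5$. By \ref{p:lift}, we can lift $\bar U$ to a $2$-group $U\subset\Sp_4(\Z/p^a\Z)$ which is normal in a subgroup $D$ mapping onto $\bar D$. Each $D^{(i)}$ surjects onto $S\rtimes\Alt_5$, so by induction each $U_i$ surjects onto $S$. Choose $1\ne u\in U_s$. As an element of $\Sp_{2g}(\Z/n\Z)$, it is non-trivial modulo $p$ and trivial modulo $p'$. By Lemma~\ref{l:rational}(2) it is not rational modulo $pp'$. This contradicts Proposition~\ref{criterion}(a) with $\ell=2$ and $N=pp'$.

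Finally let $g=1$. Descend to $k$, and apply Lemmas \ref{l:val} and \ref{l:survive}(1) with $\ell=p$, $U=1$ and $D=G$. We obtain a discrete valuation of $E$ with residue characteristic $p$, whose decomposition group has image containing $G^{(s)}$. As $p,p'\ge5$, the group $G^{(s)}$ surjects onto both $\PSL_2(\F_p)$ and $\PSL_2(\F_{p'})$. This contradicts Lemma~\ref{l:elliptic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x\in\A_g^\circ(E)$ be a point whose fiber is $\rho|_{\Gamma_E}$. Over $\A_g^\circ$ the moduli stack is a $\mu_2$-gerbe. So the obstruction to representing $x$ by a principally polarized abelian variety over $E$ lies in $H^2(E,\mu_2)$. By Merkurjev's theorem \cite{Me} this class is a sum of quaternion classes. Hence it vanishes over an extension $E'/E$ generated by finitely many square roots.

Let $A/E'$ represent $x$. The fiber of $\A_{g,n}$ over $x$ is the set of symplectic bases of $A[n]$ modulo $\pm1$. Thus $A$ realizes the standard map, and Theorem~\ref{t:galois} applies.
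\end{proof}

\subsection{Moduli spaces of curves}

\begin{proof}[Proof of Corollary~\ref{curves}]
For $g\ge3$, the curves without non-trivial automorphisms form a dense open subset of $\M_g$. Over it there is a universal curve, and $\M_g[n]\to\M_g$ is \'etale with group $\Sp_{2g}(\Z/n\Z)$. If the general equation with this group is the fiber at an $E$-point, then the corresponding Jacobian realizes the standard map. By Theorem~\ref{t:galois}, $E/F$ is not solvable.

For odd $n$, the cover $\H_g[n]\to\H_g$ is connected with group $\PSp_{2g}(\Z/n\Z)$ \cite{AC}. The Torelli map sends a dense open subset of $\H_g$ into $\A_g^\circ$, and over this subset the cover is the pullback of $\A_{g,n}\to\A_g$. So the claim follows from Theorem~\ref{main}.
\end{proof}

\section{Normal forms and congruence covers}

\subsection{Finite groups of Lie type}

\begin{lemma}\label{l:sl5}
Let $\mathbf G$ be a simply connected semisimple group over $\F_p$ whose absolute Weyl group is not solvable. Then for some power $Q$ of $p$, the group $\mathbf G(\F_p)$ contains a central quotient of $\SL_5(Q)$ or of $\SU_5(Q)$.
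\end{lemma}

\begin{proof}
Some direct factor of $\mathbf G(\F_p)$ is the group of $\F_Q$-points of a quasi-split, absolutely almost simple, simply connected group with non-solvable Weyl group. Its type is $A_r$ with $r\ge4$, or $B_r$, $C_r$ or $D_r$ with $r\ge5$, or $E_6$, $E_7$ or $E_8$.

If the group is split, or has type ${}^2D_r$ with $r\ge6$, then its Dynkin diagram has a subdiagram $A_4$ fixed pointwise by Frobenius. The associated Levi subgroup contains $\SL_5$. In type ${}^2A_r$ we have $\SU_5\subset\SU_{r+1}$. In type ${}^2E_6$ there is a Levi subgroup of type ${}^2A_5$. In type ${}^2D_5$, the quadratic form underlying a hermitian space of dimension $5$ is non-split. So $\SU_5$ embeds in the non-split $\SO_{10}$, and the embedding lifts to the spin group.
\end{proof}

\subsection{Families of abelian varieties}

\begin{para}\label{p:approx}
Let $A\to X$ and $\mathbf M$ be as in Theorem~\ref{families}, and let $h$ be the relative dimension of $A$. The cover in that theorem is Galois, and its group is the mod $p$ monodromy group $G_p\subset\GL_{2h}(\F_p)$.

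The $\Q$-group $\mathbf M$ is semisimple by \cite[4.2.9]{De}. Let $\tilde{\mathbf M}$ be its simply connected cover. We use strong approximation in the following form \cite[\S5]{No}, \cite{MVW}. For all but finitely many $p$, the group $\tilde{\mathbf M}$ has semisimple reduction at $p$, the natural map $\tilde{\mathbf M}(\F_p)\to\GL_{2h}(\F_p)$ has central kernel, and its image is contained in $G_p$.
\end{para}

\begin{proof}[Proof of Theorem~\ref{families}]
By \ref{p:approx} and Lemma~\ref{l:sl5}, for large $p$ there is a homomorphism with central kernel from $\SL_5(Q)$ or $\SU_5(Q)$ to $G_p$, where $Q\ge p$. In the unitary case we use the hermitian form with identity matrix. Let $q$ be the largest prime power dividing $Q-1$ in the first case, and $Q+1$ in the second. Only finitely many integers have all their prime power divisors below a given bound. So $\varphi(q)>2h$ once $p$ is large.

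Let $U$ be the group of diagonal matrices of determinant $1$ whose entries are $q$th roots of unity. Let $H=\Alt_5$ be the group of even permutation matrices, and let $D=UH$. For $\zeta$ of order $q$, the element
\[
u=\operatorname{diag}(\zeta,\zeta^{-1},1,1,1)
\]
is the commutator of $\operatorname{diag}(\zeta,1,1,\zeta^{-1},1)$ with a $3$-cycle on the first three coordinates. So $u\in[U,H]$.

No non-trivial power of $u$ is central. Hence its image in $G_p$ has order $q$, and so has an eigenvalue of order $q$. As $\varphi(q)>2h$, this image is not rational, by Lemma~\ref{l:rational}(1).

Suppose that the general equation with group $G_p$ is the fiber of the cover at $x\in X(E)$, with $E/F$ Galois. Then $A_x$ realizes the natural map $G_p\to\GL_{2h}(\F_p)/\{\pm1\}$. Apply Proposition~\ref{criterion}(b) to the images of $U$, $H$ and $D$ in $G_p$. It shows that $\Alt_5$ is a subquotient of the Galois group of $E/F$, which is therefore not solvable.
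\end{proof}

\section{Radicals and $p$-adic compression}

\subsection{Tilting}

\begin{para}\label{p:tilt}
A \emph{perfectoid field} is a field $L$, complete for a non-discrete absolute value of residue characteristic $p$, such that Frobenius is surjective on $\O_L/p$. Its \emph{tilt} $L^\flat$ is a complete perfect field of characteristic $p$. The elements of $L^\flat$ are the sequences $a=(a^{(0)},a^{(1)},\dots)$ in $L$ with $(a^{(j+1)})^p=a^{(j)}$. Finite \'etale algebras over $L$ and over $L^\flat$ form equivalent categories, compatibly with extension of perfectoid fields \cite[Thm.~3.7, Prop.~6.18]{Sc}. In particular $\Gamma_L\cong\Gamma_{L^\flat}$, and a torsor $T$ over $L$ under a finite group has a tilt $T^\flat$.

In this subsection, $L$ is the completion, for an absolute value with $|p|<1$, of a field containing $\bar\Q$ in which every element is a $p$th power. The subgroup $(L^\times)^p$ is open, so every element of $L$ is a $p$th power. In particular, $L$ is perfectoid.
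\end{para}

\begin{prop}\label{p:untilt}
Let $T$ be a torsor over $L$ under a finite group. If $T^\flat$ is defined over a subfield of $L^\flat$ of transcendence degree $s$ over $\F_p$, then $T$ is defined over a subfield of $L$ of transcendence degree at most $s$ over $\Q$.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_s$ be a transcendence basis of the given subfield. Let $M$ be the algebraic closure of $\Q(a_1^{(0)},\dots,a_s^{(0)})$ in $L$, and let $L_0\subset L$ be the completion of $M$. Every element of $M$ has a $p$th root in $L$, and hence in $M$. So $L_0$ is perfectoid. All the $a_i^{(j)}$ lie in $M$, so $a_i\in L_0^\flat$.

Since $M$ is algebraically closed in the complete field $L$, it is henselian, and $\Gamma_L\to\Gamma_M$ is surjective. By Krasner's lemma $\Gamma_{L_0}\cong\Gamma_M$. Tilting now shows that $\Gamma_{L^\flat}\to\Gamma_{L_0^\flat}$ is surjective. As $L_0^\flat$ is perfect, it is algebraically closed in $L^\flat$, and so it contains the given field of definition of $T^\flat$.

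Thus $T^\flat$ is defined over $L_0^\flat$, and $T$ is defined over $L_0$. Since $\Gamma_{L_0}\cong\Gamma_M$, it is defined over $M$.
\end{proof}

\begin{cor}\label{c:linear}
Let $G\subset\GL_m(\F_p)$, and let $Z\subset G$ be the subgroup of scalars. For any $G$-torsor $T$ over $L$, the $G/Z$-torsor $T/Z$ is defined over a subfield of transcendence degree at most $m-1$ over $\Q$.
\end{cor}

\begin{proof}
The group $G/Z$ acts freely on a dense open subset $Y\subset\PP^{m-1}_{\F_p}$. By Hilbert's Theorem 90, the twist of $\PP^{m-1}$ by $T^\flat$ is a projective space over the infinite field $L^\flat$. So the twist of $Y$ has a rational point. This means that $T^\flat/Z$ is the fiber of $Y\to Y/G$ at an $L^\flat$-point. It is therefore defined over the residue field of a point of $Y/G$, which has transcendence degree at most $m-1$. Now apply Proposition~\ref{p:untilt}.
\end{proof}

\subsection{The division equation}

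\begin{proof}[Proof of Theorem~\ref{tilt}]
The field $L$ is of the kind considered in \ref{p:tilt}. As in the proof of Theorem~\ref{main}, the generic point of $\A_g$ is represented by a principally polarized abelian variety $A$ over an extension of $K(\A_g)$ generated by square roots, and hence over $L$. The pullback of $\A_{g,p}\to\A_g$ to $L$ is then $T/\{\pm1\}$, where $T$ is the $\Sp_{2g}(\F_p)$-torsor of symplectic bases of $A[p]$. The theorem follows from Corollary~\ref{c:linear} with $m=2g$.
\end{proof}

\end{document}
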